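\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uD}{\overline{D}}
\newcommand{\lD}{\underline{D}}
\newcommand{\hh}{\hat h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Optimal hypotheses in the conical upper density theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75; Secondary 28A78, 28A15.}
\keywords{Conical upper density, gauge function, lower density, packing measure.}

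\begin{abstract}
The conical upper density theorem of K\"aenm\"aki and Suomala assumes a growth condition on the gauge and finite lower density of the measure. We show that, for arbitrary gauges, such a theorem holds for all measures if and only if it holds for the solutions of a functional inequality in one variable. This characterizes the gauges for which the theorem is true. It also yields the optimal substitute for finite lower density, which is logarithmic at the critical dimension, and a sharp form of the theorem for nearly critical gauges.
\end{abstract}

\maketitle

\section{Introduction}

An upper conical density theorem asserts that a measure which is more than $m$-dimensional cannot stay away from $(n-m)$-planes at all small scales. For Hausdorff measures and a fixed plane, such results were proved by Besicovitch \cite{Bes}, Marstrand \cite{Mar}, and Salli \cite{Sa}. Mattila \cite{Ma88} showed that the plane may vary with the scale, and K\"aenm\"aki and Suomala \cite{KS11} that almost a half-space may be deleted from the cone.

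Fix integers $1\le m\le n-1$, and let $0<\alpha,\eta<1$. For $V$ in the Grassmannian $G(n,n-m)$ and $\theta\in S^{n-1}$, put
\begin{align*}
X(x,r,V,\alpha)&=\{y\in B(x,r):\dist(y-x,V)<\alpha|y-x|\},\\
H(x,\theta,\eta)&=\{y\in\R^n:(y-x)\cdot\theta>\eta|y-x|\}.
\end{align*}
A \emph{gauge} is a positive nondecreasing function on some interval $(0,r_0]$ which tends to $0$ at $0$. Given a gauge $h$ and a measure $\mu$ on $\R^n$, let $\uD_h(\mu,x)$ and $\lD_h(\mu,x)$ be the upper and lower limits of $\mu(B(x,r))/h(r)$ as $r\downarrow0$, and let
\[
\Theta_h(\mu,x)=\limsup_{r\downarrow0}\ \inf_{V,\theta}\ \frac{\mu\bigl(X(x,r,V,\alpha)\setminus H(x,\theta,\eta)\bigr)}{h(r)}.
\]
Suppose there are $s>m$ and $C_0\ge1$ such that
\begin{equation}\label{index}
h(\rho)\le C_0(\rho/r)^s h(r)\qquad\text{for all }0<\rho\le r\le r_0.
\end{equation}
The main result of K\"aenm\"aki and Suomala \cite[Theorem 2.4]{KS} states that if $\lD_h(\mu,x)<\infty$ almost everywhere, then
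\begin{equation}\label{main}
\Theta_h(\mu,x)\ge c\,\uD_h(\mu,x)
\end{equation}
almost everywhere, with $c>0$ independent of $\mu$. (They divide by $h(2r)$, which only renames the gauge, and state \eqref{index} in the equivalent forms of \cite[Lemma 2.3]{KS}.) They show that \eqref{main} fails for certain gauges, such as $r^m/\log(1/r)$, and in \cite[\S3]{KS} they leave open whether \eqref{index} can be weakened. See also the survey \cite{Ka}.

Later work has mostly compared the mass of the cone with $\mu(B(x,r))$ instead of $h(r)$. Cs\"ornyei, K\"aenm\"aki, Rajala, and Suomala \cite{CKRS} proved that this ratio has positive upper limit when $\mu$ has Hausdorff dimension greater than $m$. K\"aenm\"aki, Rajala, and Suomala \cite{KRS} extended this to packing dimension, and the proportion of good scales is estimated in \cite{SSS,KSS}. Feng, K\"aenm\"aki, and Suomala \cite{FKS} studied the exponents of decay of the masses of cones. Applying \cite{KS} where $\lD_h$ is finite and \cite{KRS} where it is infinite, one obtains \eqref{main} under \eqref{index} for all measures whose upper local dimension exceeds $m$ almost everywhere. This is the most general form of \eqref{main} that we know from the literature.

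We determine how far both hypotheses can be relaxed. Given $C\ge1$, call a gauge $f$ a \emph{$C$-profile for $h$} if, on some interval $(0,r_1]$, the function $f(r)/r^n$ is nonincreasing and
\begin{equation}\label{profile}
f(r)\le C(r/\rho)^m\bigl(f(\rho)+h(r)\bigr)\qquad\text{whenever }\rho\le r.
\end{equation}
Thus, from any scale $r$ downwards, $f$ decays at most like an $m$-dimensional measure until it has dropped to the level $h(r)$. Our main result, Theorem \ref{thm:main}, says that a density estimate which holds for profiles holds for measures. Theorem \ref{thm:real} is the converse: every profile is comparable to the ball mass function of a measure whose cones have mass $O(h(r))$. Neither theorem assumes anything about the gauges. They lead to the following results.

\emph{The hypothesis on the measure.} Under \eqref{index}, the estimate \eqref{main} holds for every measure at almost every point, except where
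\[
\mu(B(x,r))\,r^{-m}\log(1/r)^A\longrightarrow\infty\qquad\text{as }r\downarrow0.
\]
Here $A=A(n,m,s,\alpha,\eta)$; see Theorem \ref{thm:log}. This is optimal. For $h(r)=r^s$, the condition $\lD_g<\infty$ implies \eqref{main} for all $\alpha$ and $\eta$ if and only if the gauge $g$ is eventually smaller than $r^m\log(1/r)^{-A}$ for every $A$ (Corollary \ref{cor:sharp}).

\emph{The hypothesis on the gauge.} Corollary \ref{cor:equiv} gives a necessary and sufficient condition on an arbitrary gauge for the conclusion of \cite[Theorem 2.4]{KS}. It is strictly weaker than \eqref{index} (Example \ref{ex:step}), but it reduces to \eqref{index} when $h(r)/r^n$ is nonincreasing (Corollary \ref{cor:regular}). For measures of finite upper density, the exact condition is that $\inf_{\rho\le r}(r/\rho)^nh(\rho)$ satisfy \eqref{index} (Theorem \ref{thm:hat}). This answers the question in \cite[\S3]{KS}.

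\emph{Nearly critical gauges.} For every gauge $h(r)=r^m\omega(r)$, where $\omega$ is a continuous strictly increasing gauge, \eqref{main} holds after an explicit change of the denominator on the left (Theorem \ref{thm:crit}). The change is sharp up to the value of one constant. For instance, when $h(r)=r^m/\log(1/r)$, the correct denominator is a power of $r$ whose exponent must grow as $\alpha\downarrow0$.

The positive results are proved in \S\ref{sec:pos} and their converses in \S\ref{sec:neg}. What remains open is described in \S\ref{sec:op}. The idea of following a nested sequence of heavy sets to a point of large lower density is from \cite{KS}. In place of the Erd\H{o}s--F\"uredi lemma used there, we choose an extreme point as in \cite[Theorem 3.1]{CKRS} and \cite[Lemma 2.4]{FKS}, and combine this with the classical projection argument of \cite[Lemmas 15.13 and 15.14]{Ma}. Relatives of our examples appear in \cite[Proposition 3.3]{KS}, \cite[\S5]{CKRS}, and \cite[Proposition 3.6]{FKS}.

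Finally, some conventions. Measures are Radon measures. The balls $B(x,r)$ are closed, and $U(x,r)$ is the open ball. Cubes are closed unless otherwise stated. Limits involving gauges are taken as $r\downarrow0$. The densities $\uD_h$ and $\lD_h$ are Borel functions, since for a monotone $h$ only rational radii and the discontinuities of $h$ need be considered. By the density theorem \cite[Corollary 2.14]{Ma}, $\uD_h(\mu|_F,x)=\uD_h(\mu,x)$ for $\mu$-almost all points of a Borel set $F$. We write $a\lesssim b$ if $a/b$ is bounded by a constant, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Conical upper density theorems}\label{sec:pos}

Fix $\alpha$, $\eta$, and a measure $\mu$. By compactness there are pairs $(V_i,\theta_i)$, $1\le i\le l=l(n,m,\alpha,\eta)$, such that each set $X(x,r,V,\alpha)\setminus H(x,\theta,\eta)$ contains $U(x,r)\cap(x+K_i)$ for some $i$, where
\[
K_i=\{u\in\R^n:\dist(u,V_i)<\alpha|u|/2\ \text{ and }\ u\cdot\theta_i<\eta|u|/2\}.
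\]
Put $\gamma_i(x,r)=\mu\bigl(U(x,r)\cap(x+K_i)\bigr)$ and $\gamma=\min_i\gamma_i$. Since $K_i$ is open, these functions are lower semicontinuous in $x$. Let $\pi_i$ be the orthogonal projection onto $V_i^\perp$. We need two geometric lemmas.

\begin{lemma}\label{lem:tube}
Let $E$ be a nonempty compact set with $\diam E<R$ and $\diam\pi_i(E)\le w$. If $\gamma_i(x,R)\le\eps$ for all $x\in E$, then $\mu\bigl(E\setminus B(y,2w/\alpha)\bigr)\le\eps$ for some $y\in E$.
\end{lemma}

\begin{proof}
Let $y$ maximize $y\cdot\theta_i$ on $E$. If $z\in E$ and $|z-y|>2w/\alpha$, then $\dist(z-y,V_i)\le w<\alpha|z-y|/2$ and $(z-y)\cdot\theta_i\le0$. Hence $z\in U(y,R)\cap(y+K_i)$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $T=8n/\alpha$. There is $\Lambda_0=\Lambda_0(n,m,\alpha,\eta)>1$ with the following property. Let $E$ be a compact subset of a dyadic cube of side $2^{-a}$ with $\mu(E)\ge M$, and suppose that $\gamma(x,n2^{-a})\le\eps$ for all $x\in E$, where $\eps>0$. Let $b>a$ be an integer with $2^{-m(b-a)}M\ge\Lambda_0\eps$. Then there is a compact set $E'\subset E$, contained in a dyadic cube of side $2^{-b}$, such that $\mu(E')\ge2^{-m(b-a)}M/\Lambda_0$ and
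\[
\mu\bigl(B(z,T2^{-j})\bigr)\ge2^{-m(j-a)}M/\Lambda_0\qquad\text{for all }z\in E'\text{ and }a\le j\le b.
\]
\end{lemma}

\begin{proof}
Let $N=N(n,\alpha)$ be such that any ball of radius $2n/\alpha$ is covered by $N$ dyadic unit cubes, and put $\Lambda_0=3lN$. For some $i$, the compact set $E_a=\{x\in E:\gamma_i(x,n2^{-a})\le\eps\}$ has measure at least $M/l$. Its projection $\pi_i(E_a)$ lies in an $m$-dimensional cube of side $\sqrt n\,2^{-a}$. Bisecting this cube repeatedly, we find compact sets $E_a\supset E_{a+1}\supset\dots\supset E_b$ with
\[
\mu(E_j)\ge2^{-m(j-a)}M/l\ge3\eps,\qquad\diam\pi_i(E_j)\le n2^{-j}.
\]
Lemma \ref{lem:tube} gives balls $B_j$ of radius $2n2^{-j}/\alpha$ with $\mu(E_j\setminus B_j)\le\eps$. Thus $\mu(E_j\cap B_j)\ge\frac23\mu(E_j)$. Moreover, $B_j$ and $B_b$ each miss at most a third of the mass of $E_b$, so they intersect. Hence $B_j\subset B(z,T2^{-j})$ for all $z\in B_b$. Let $E'$ be the intersection of $E_b\cap B_b$ with a dyadic cube of side $2^{-b}$ that carries at least $1/N$ of its mass.
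\end{proof}

We can now prove the main result. It involves three gauges, one for each of the densities.

\begin{theorem}\label{thm:main}
There is $C=C(n,m,\alpha,\eta)\ge1$ with the following property. Let $g$, $h$, $\psi$ be gauges and $0<L<\infty$. Suppose that every $C$-profile $f$ for $h$ with $\liminf f/g<\infty$ satisfies $\limsup f/\psi\le L$. Then for every measure $\mu$ on $\R^n$,
\[
\Theta_h(\mu,x)\ge6^{-n}L^{-1}\,\uD_\psi(\mu,x)
\]
for $\mu$-almost all $x$ with $\lD_g(\mu,x)<\infty$.
\end{theorem}

\begin{proof}
The idea is to extract a profile from a measure for which the claim fails. Starting from a cube of large mass, Lemma \ref{lem:block} produces a sequence of lower bounds for the masses of the balls around one point. This sequence must return to the level $g$ infinitely often. Each time it has done so, we restart it from a much smaller cube whose mass is large compared with $\psi$.

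Suppose the claim fails. After multiplying $\mu$ and $g$ by constants, we find $r_1>0$ and a compact set $F$ with $\mu(F)>0$ such that for all $x\in F$,
\[
\gamma(x,r)\le h(r)\ \text{ for }0<r\le r_1,\qquad\lD_g(\mu,x)<1,\qquad\uD_\psi(\mu,x)>6^nL.
\]
We consider only large integers $j$, in particular with $n2^{-j}\le r_1$, and write $h_j=h(n2^{-j})$. Let $p$ be the least integer with $2^{p(n-m)}\ge\Lambda_0$.

Call a pair $(a,M)$ with $M>0$ \emph{available} if $\mu(F\cap Q)\ge M$ for some dyadic cube $Q$ of side $2^{-a}$. Put $\kappa_a=(6/5)^nL\psi(2^{-a})$. By the density theorem there are $x\in F$ and arbitrarily small $r$ with $\mu(F\cap B(x,r))>6^nL\psi(r)$. If $2^{-a}\le r<2^{1-a}$, this ball is covered by $5^n$ dyadic cubes of side $2^{-a}$. Hence $(a,\kappa_a)$ is available for infinitely many $a$.

The \emph{run} from $(a,M)$ is the sequence $(M_j)_{j\ge a}$ defined as follows. Set $a_0=a$ and $M_a=M$. Given $a_k$, put
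\[
M_{j+1}=\begin{cases}2^{-n}M_j,&a_k\le j<a_k+p,\\ 2^{-m}M_j,&a_k+p\le j<a_{k+1},\end{cases}
\]
where $a_{k+1}$ is the first $j\ge a_k+p$ with $M_j\le2^mh_{a_k}$. We call the intervals $[a_k,a_{k+1}]$ \emph{complete blocks}. We claim that if $(a,M)$ is available, then there is $z\in F$ with
\begin{equation}\label{point}
\mu\bigl(B(z,T2^{-j})\bigr)\ge2^{-np}M_j\qquad\text{for all }j\ge a.
\end{equation}

To see this, we construct nested compact sets $F_k\subset F$, each in a dyadic cube of side $2^{-a_k}$, such that $\mu(F_k)\ge M_{a_k}$ and the inequality in \eqref{point} holds for $z\in F_{k+1}$ and $a_k\le j\le a_{k+1}$. Availability gives $F_0$. If $a_{k+1}=a_k+p$, let $F_{k+1}$ be the part of $F_k$ in a dyadic subcube of side $2^{-a_{k+1}}$ where its mass is largest. Otherwise $M_{a_{k+1}}=2^{-m}M_{a_{k+1}-1}>h_{a_k}$, so
\[
2^{-m(a_{k+1}-a_k)}M_{a_k}=2^{p(n-m)}M_{a_{k+1}}\ge\Lambda_0h_{a_k}.
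\]
Lemma \ref{lem:block} with $\eps=h_{a_k}$ then gives $F_{k+1}$, because $M_j\le2^{-m(j-a_k)}M_{a_k}$ on the block. The point of $\bigcap_kF_k$ satisfies \eqref{point}.

Call $j$ \emph{low} if $M_j\le2^{np}g(T2^{1-j})$, and \emph{high} if $M_j\ge\kappa_j$. Since $\lD_g(\mu,z)<1$, it follows from \eqref{point} that a run from an available pair has infinitely many low indices.

Next we join runs together. Begin with any run from an available pair. Suppose that a stage of the construction has been completed at an index $a'$, and that from $a'$ on the current sequence is a tail of a run from an available pair. Choose a block endpoint $b$ such that $(a',b]$ contains a low index. Then choose $a>b$ such that $(a,\kappa_a)$ is available and $\kappa_a\le M_b$. If $a$ is high, change nothing. Otherwise let $u$ be the last block endpoint with $M_u\ge\kappa_a$, so that $b\le u<a$. Replace $M_j$ by $\max\{M_j,\kappa_a\}$ for $u\le j\le a$, call $[u,a]$ an \emph{incomplete block}, and continue with the run from $(a,\kappa_a)$. In either case $a$ is now high and the terms up to $b$ are unchanged. This completes the next stage, at the index $a$.

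The limiting sequence has infinitely many low and infinitely many high indices, and no two incomplete blocks are adjacent. All the ratios $M_{j+1}/M_j$ lie in $[2^{-n},1]$, and in each block at most $p$ of them are smaller than $2^{-m}$. For an incomplete block this holds because taking the maximum does not decrease the ratios, and makes them equal to $1$ after the end of the old block starting at $u$.

Let $j\le j'$, and let $[u,v]$ be the first complete block with $u\ge j$. Then $[j,v]$ is covered by three blocks, and $M_v\le2^mh_u\le2^mh_j$. With $j''=\min\{j',v\}$ we obtain
\begin{equation}\label{discrete}
M_j\le2^{3p(n-m)}2^{m(j''-j)}M_{j''}\le2^{3pn}2^{m(j'-j)}(M_{j'}+h_j).
\end{equation}

Define $f(2^{-j})=M_j$, and let $\log f$ be affine in $\log r$ between these points. Then $f$ is nondecreasing and $f(r)/r^n$ is nonincreasing. At a low index, $f(T2^{1-j})\le(2T)^n2^{np}g(T2^{1-j})$. So $f$ is a gauge with $\liminf f/g<\infty$. The high indices give $\limsup f/\psi>L$. Given small $\rho\le r$, let $j$ be least with $n2^{-j}\le r$, and let $j'\ge j$ be least with $2^{-j'}\le\rho$. Then
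\[
f(r)\le(2n)^nM_j,\qquad M_{j'}\le f(\rho),\qquad h_j\le h(r),\qquad 2^{j'-j}\le r/\rho.
\]
By \eqref{discrete}, $f$ is a $C$-profile for $h$ with $C=(2n)^n2^{3pn}$. This contradicts the hypothesis.
\end{proof}

In the rest of this section, $C$ is the constant of Theorem \ref{thm:main}. Write $g_A(r)=r^m\log(1/r)^{-A}$.

\begin{theorem}\label{thm:log}
Let $h$ satisfy \eqref{index}. There are $A=A(n,m,s,\alpha,\eta)$ and $c=c(n,m,s,C_0,\alpha,\eta)>0$ such that for every measure $\mu$, the estimate \eqref{main} holds at $\mu$-almost all $x$ with $\lD_{g_A}(\mu,x)<\infty$.
\end{theorem}

\begin{proof}
Let $q=(1+s/m)/2$, so that $1<q<s/m$, and put
\[
L=C_0\sup_{k\ge0}\,(2C)^{k+1}\exp\bigl(m(q^{k+1}-1)-s(q^k-1)\bigr)<\infty.
\]
Let $f$ be a $C$-profile for $h$ with $\limsup f/h>L$. Choose a small $\rho_0$ with $f(\rho_0)\ge Lh(\rho_0)$, and set $\rho_k=\rho_0\exp(1-q^k)$. We claim that
\begin{equation}\label{induct}
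f(\rho)\ge(2C)^{-k}(\rho/\rho_0)^mf(\rho_0)\qquad\text{for }\rho_k\le\rho\le\rho_0.
\end{equation}
This is trivial for $k=0$. By \eqref{index} and the choice of $L$,
\[
h(\rho_k)\le C_0L^{-1}(\rho_k/\rho_0)^sf(\rho_0)\le(2C)^{-k-1}(\rho_{k+1}/\rho_0)^mf(\rho_0).
\]
If \eqref{induct} holds for $k$ and $\rho_{k+1}\le\rho\le\rho_k$, then \eqref{profile} gives
\[
f(\rho)\ge C^{-1}(\rho/\rho_k)^mf(\rho_k)-h(\rho_k)\ge(2C)^{-k-1}(\rho/\rho_0)^mf(\rho_0).
\]
This proves the claim. As $q^k\le1+\log(\rho_0/\rho)$ for $\rho\le\rho_k$, we get $f/g_A\to\infty$ with $A=1+\log(2C)/\log q$. Now apply Theorem \ref{thm:main} with $g=g_A$ and $\psi=h$.
\end{proof}

Since \eqref{index} implies $h(r)=O(r^s)$, the hypothesis $\lD_{g_A}(\mu,x)<\infty$ holds whenever $\lD_h(\mu,x)<\infty$. It also holds whenever the upper local dimension exceeds $m$. So Theorem \ref{thm:log} contains both forms of \eqref{main} recalled in the introduction, and it also applies to measures of dimension exactly $m$.

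We turn to gauges which need not satisfy \eqref{index}. Let $\omega$ be a continuous strictly increasing gauge and $h(r)=r^m\omega(r)$. For $\Lambda>1$, define
\begin{equation}\label{hL}
h_\Lambda(r)=h(r^*),\qquad\text{where }\omega(r^*)=\omega(r)/\Lambda.
\end{equation}

\begin{theorem}\label{thm:crit}
There is $\Lambda=\Lambda(n,m,\alpha,\eta)$ such that for every such $h$ and every measure $\mu$,
\[
\Theta_{h_\Lambda}(\mu,x)\ge6^{-n}\,\uD_h(\mu,x)
\]
for $\mu$-almost all $x$ with $\lD_h(\mu,x)<\infty$.
\end{theorem}

\begin{proof}
Let $\Lambda=3C$, and let $f$ be a $C$-profile for $h_\Lambda$ with $\limsup f/h>1$. Choose a small $\rho_0$ with $f(\rho_0)\ge h(\rho_0)$. Put $\rho_{k+1}=\rho_k^*$ and $D_k=f(\rho_k)/h(\rho_k)$, and note that $\rho_k\to0$. For $\rho_{k+1}\le\rho\le\rho_k$, \eqref{profile} gives
\[
\frac{f(\rho)}{h(\rho)}\ge\frac{D_k\,\omega(\rho_k)}{C\,\omega(\rho)}-1\ge\frac{D_k}{C}-1.
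\]
The first inequality at $\rho=\rho_{k+1}$ reads $D_{k+1}\ge3D_k-1$. Hence $D_k\ge2^k$, and $f/h\to\infty$. Apply Theorem \ref{thm:main} with $L=1$.
\end{proof}

If $h(r)=r^s$ with $s>m$, then $h_\Lambda$ is a constant multiple of $h$. If $h(r)=r^m\exp(-\log(1/r)^\beta)$ with $0<\beta<1$, then
\[
h_\Lambda(r)=h(r)\exp\Bigl(-\bigl(m\beta^{-1}\log\Lambda+o(1)\bigr)\log(1/r)^{1-\beta}\Bigr).
\]
If $h(r)=r^m/\log(1/r)$, then $h_\Lambda(r)=r^{m\Lambda}/(\Lambda\log(1/r))$. Theorem \ref{thm:crit} applies in particular to the Hausdorff and packing measures built from these gauges, restricted to sets of finite measure; see the end of \cite[\S2]{KS} for their densities.

\begin{remark}
The case $m=0$, in which $X(x,r,V,\alpha)=B(x,r)$, is also included in \cite{KS}. There \eqref{main} holds for all gauges and all measures. For doubling gauges this is noted in \cite[\S3]{CKRS}, and the same idea covers the general case. Take an $\eta$-dense set $\{\theta_1,\dots,\theta_l\}\subset S^{n-1}$. Each set $B(x,r)\setminus H(x,\theta,\eta)$ contains one of the half-balls $\{y\in B(x,r):(y-x)\cdot\theta_i\le0\}$. Suppose that for all $x$ in a Borel set $F$ and all $r\le r_1$, one of these has mass at most $h(r)$. Split $F\cap B(z,r)$ into $5^nl$ Borel sets of diameter at most $r$, on each of which one index $i$ works. A compact subset of such a set lies in the half-ball at its point maximizing $y\cdot\theta_i$. So $\mu(F\cap B(z,r))\le5^nl\,h(r)$, and the density theorem gives \eqref{main} with $c=1/(5^nl)$.
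\end{remark}

\section{Sharpness and admissible gauges}\label{sec:neg}

We first show that every profile comes from a measure. None of the examples in this section requires the removal of $H(x,\theta,\eta)$, so they apply to all $\eta$.

\begin{theorem}\label{thm:real}
For every $C\ge1$ there are $0<\alpha<1$ and $C'\ge1$, depending only on $n$, $m$, and $C$, with the following property. If $f$ is a $C$-profile for a gauge $h$, then there is a nonzero compactly supported measure $\mu$ such that
\[
f(r)/C'\le\mu(B(x,r))\le C'f(r),\qquad\inf_{V\in G(n,n-m)}\mu\bigl(X(x,r,V,\alpha)\bigr)\le C'h(r)
\]
for all $x\in\spt\mu$ and all small $r$.
\end{theorem}

\begin{proof}
We use sets defined by restrictions on binary digits. The implied constants depend only on $n$, $m$, and $C$. Write $f_j=f(2^{-j})$, and choose an integer $p$ with $2^{p(n-m)}\ge C(1+2^n)$. Fix a large $a_0$, and let $a_{k+1}$ be the least $j\ge a_k+p$ with $f_j\le h(2^{-a_k})$. Put $J_k=\{1\}\cup\{3,\dots,m+1\}$ for even $k$ and $J_k=\{2\}\cup\{3,\dots,m+1\}$ for odd $k$. The coordinates \emph{allowed} at step $j$ are
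\[
I_j=\begin{cases}\{1,\dots,n\},&a_k<j\le a_k+p,\\ J_k,&a_k+p<j\le a_{k+1}.\end{cases}
\]
Let $d(j,j')=\sum_{j<i\le j'}\#I_i$.

Let $a_k\le j\le j'\le a_{k+1}$. If $a_{k+1}=a_k+p$, then $f_j\le2^{n(j'-j)}f_{j'}=2^{d(j,j')}f_{j'}$. Otherwise $h(2^{-j})\le h(2^{-a_k})<f_{a_{k+1}-1}\le2^nf_{j'}$, and \eqref{profile} gives $f_j\le2^{p(n-m)}2^{m(j'-j)}f_{j'}$. In both cases $f_j\le2^{pn}2^{d(j,j')}f_{j'}$, and the factor $2^{pn}$ can be omitted if $j=a_k$ and $j'=a_{k+1}$. Consequently,
\begin{equation}\label{capacity}
f_j\le2^{2pn}\,2^{d(j,j')}f_{j'}\qquad\text{for all }a_0\le j\le j'.
\end{equation}

Set $M_{a_0}=f_{a_0}$. For $j>a_0$, let $I_j'=I_j$ if $M_{j-1}>f_j$ and $I_j'=\emptyset$ otherwise, and put $M_j=2^{-\#I_j'}M_{j-1}$. By induction, $M_j\ge2^{-n}f_j$. If $j_0\le j$ is the last index with $M_{j_0}\le f_{j_0}$, then $I_i'=I_i$ for all $j_0<i\le j$. So $M_j\le2^{-d(j_0,j)}f_{j_0}\le2^{2pn}f_j$ by \eqref{capacity}.

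Let $\mu$ be $f_{a_0}$ times the distribution of $\sum_{j>a_0}2^{-j}\xi_j$, where the $\xi_j$ are independent and $\xi_j$ is uniform among the vectors in $\{0,1\}^n$ vanishing outside $I_j'$. Distinct strings $(\xi_{a_0+1},\dots,\xi_j)$ place mass $M_j$ in distinct dyadic cubes of side $2^{-j}$. Hence $\mu(B(x,r))\asymp f(r)$ for $x\in\spt\mu$ and small $r$.

To choose the cones, consider the closed set
\[
S_k=\{v\in\R^n:|v_i|\le2\text{ for }i\notin J_k\ \text{ and }\ v_i\in2^{-p}\Z\text{ for }i\notin J_{k+1}\}.
\]
We claim that there are $V_k\in G(n,n-m)$ and $0<\alpha<1/2$, with $\alpha$ independent of $k$, such that
\begin{equation}\label{avoid}
\dist(v,V_k)\ge2\alpha|v|\qquad\text{for all }v\in S_k.
\end{equation}
By symmetry we may assume that $k$ is even. Write $v'=(v_1,v_{m+2},\dots,v_n)$. For $v\in S_k$, the vector $v'$ lies in $2^{-p}\Z^{n-m}$ and only its first coordinate is unbounded. So a large multiple $\ell$ of a linear form with rationally independent coefficients satisfies $|\ell(v')|>2$ whenever $v\in S_k$ and $v'\ne0$. Let
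\[
V_k=\{v:v_2=\ell(v')\text{ and }v_i=0\text{ for }3\le i\le m+1\}.
\]
Then $V_k$ meets $S_k$, and each of the coordinate planes $\R^{J_k}$ and $\R^{J_{k+1}}$, only at $0$. Near the origin $S_k$ is contained in $\R^{J_{k+1}}$, and all of $S_k$ is within a bounded distance of $\R^{J_k}$. Thus \eqref{avoid} follows by compactness.

Now let $x\in\spt\mu$ and $2^{-a_{k+1}-p-2}<r\le2^{-a_k-p-2}$. Let $y\in\spt\mu\cap X(x,r,V_k,\alpha)$ and $u=y-x$. If $i\notin J_k$, no digits are allowed in the $i$th coordinate at the steps in $(a_k+p,a_{k+1}]$. So $u_i$ is within $2^{-a_{k+1}}$ of $2^{-a_k-p}\Z$. As $|u_i|\le2^{-a_k-p-2}$, this forces $|u_i|\le2^{-a_{k+1}}$. Likewise, if $i\notin J_{k+1}$, then $u_i$ is within $2^{-a_{k+2}}$ of $2^{-a_{k+1}-p}\Z$. Hence $u$ is within $e=\sqrt n\,2^{-a_{k+2}}$ of $2^{-a_{k+1}}S_k$. By \eqref{avoid}, $2\alpha(|u|-e)\le\alpha|u|+e$, so $|u|\le2e/\alpha$. Therefore
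\[
\mu\bigl(X(x,r,V_k,\alpha)\bigr)\lesssim f_{a_{k+2}}\le h(2^{-a_{k+1}})\le h(2^{p+2}r).
\]
The image of $\mu$ under dilation by $2^{p+2}$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:equiv}
For any gauges $g$, $h$, $\psi$ the following are equivalent.
\begin{enumerate}
\item For all $0<\alpha,\eta<1$ there is $c>0$ such that $\Theta_h(\mu,x)\ge c\,\uD_\psi(\mu,x)$ almost everywhere, for every measure $\mu$ with $\lD_g(\mu,x)<\infty$ almost everywhere.
\item For every $C\ge1$ there is $L<\infty$ such that every $C$-profile $f$ for $h$ with $\liminf f/g<\infty$ satisfies $\limsup f/\psi\le L$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:main} shows that (2) implies (1). Conversely, applying (1) to the measure of Theorem \ref{thm:real} gives (2) with $L=(C')^2/c$.
\end{proof}

We call $h$ \emph{admissible} if these conditions hold with $g=\psi=h$. Thus the admissible gauges are exactly those for which the conclusion of \cite[Theorem 2.4]{KS} is true. Before describing them further, we record the sharpness of Theorems \ref{thm:crit} and \ref{thm:log}.

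\begin{corollary}\label{cor:sharp}
{\rm(1)} Let $h$ be as in \eqref{hL}, with $h(r)/r^n$ nonincreasing. For every $\Lambda>1$ there are $0<\alpha<1$ and a nonzero measure $\mu$ with $\mu(B(x,r))\asymp h(r)$ for small $r$ and $\Theta_{h_\Lambda}(\mu,x)<\infty$, for all $x\in\spt\mu$. In particular, no gauge $\psi$ with $\psi/h_\Lambda\to\infty$ for some $\Lambda$ can serve as the denominator in Theorem \ref{thm:crit} for all $\alpha$.

{\rm(2)} Let $h(r)=r^s$ with $s>m$, and let $g$ be a gauge. The conditions of Corollary \ref{cor:equiv} hold with $\psi=h$ if and only if, for every $A$, we have $g(r)\le g_A(r)$ for all small $r$.
\end{corollary}

\begin{proof}
(1) If $r^*\le\rho\le r$, then $h(r)\le\Lambda(r/\rho)^mh(\rho)$. If $\rho<r^*$, then $h(r)=\Lambda(r/r^*)^mh_\Lambda(r)\le\Lambda(r/\rho)^mh_\Lambda(r)$. So $h$ is a $\Lambda$-profile for $h_\Lambda$, and Theorem \ref{thm:real} applies.

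(2) Sufficiency follows from Theorem \ref{thm:log}. If the condition fails, then $\liminf g_A/g\le1$ for some $A>0$. Apply (1) to the gauge $g_A$ with $\Lambda=(s/m)^A$, noting that $(g_A)_\Lambda(r)=g_A(r^{s/m})\le r^s$. The resulting measure has $\lD_g<\infty$, $\Theta_h<\infty$, and $\uD_h=\infty$ on its support.
\end{proof}

These examples need a small $\alpha$. To treat all apertures we use a variant of the von Koch curve with a small angle. We include the details of this well-known construction.

\begin{lemma}\label{lem:flat}
For every $\eps>0$ there are $s\in(m,n]$ and a probability measure $\nu$ on $B(0,1)$ such that $\nu(B(x,r))\le2r^s$ for all $x$ and $r$, and $\spt\nu$ is $\eps$-flat. The latter means that for each $x\in\spt\nu$ and $r>0$ there is $W\in G(n,m)$ with $\dist(y-x,W)\le\eps r$ for all $y\in\spt\nu\cap B(x,r)$.
\end{lemma}

\begin{proof}
Let $0<\beta\le\min\{\eps/8,1/4\}$ and $\tau=\beta^2/4$. Let $P\subset\R^2$ be the graph of $t\mapsto\beta\min\{t,1-t\}$ over $[0,1]$. On the two sides of $P$, place as many segments of length $\lambda\le\tau$ as possible, with gaps at least $\tau\lambda$ and at distance at least $\lambda$ from the three vertices. Their number $N$ satisfies $N\lambda\to\sqrt{1+\beta^2}/(1+\tau)>1$ as $\lambda\downarrow0$. Fix $\lambda$ with $N\lambda>1$. Let $\phi_1,\dots,\phi_N$ be similarities mapping $[0,1]\times\{0\}$ onto the segments. They map the rectangle $[0,1]\times[-\beta,\beta]$ to subrectangles at mutual distances at least $\tau\lambda$. So their attractor $Z$ has dimension $d>1$, and its natural measure gives mass $O(r^d)$ to balls of radius $r$.

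Let $x\in Z$ and $r>0$. If $r<\tau\lambda$, then $B(x,r)$ meets only one of the sets $\phi_i(Z)$, and we may apply $\phi_i^{-1}$. To check flatness we can therefore assume that $r\ge\tau\lambda\ge\lambda^2$. Replacing each segment in $P$ by $\phi_i(P)$ gives a $3\beta$-Lipschitz graph, and $Z$ lies within $\beta\lambda^2\le\beta r$ of it. Hence $|y_2-x_2|\le8\beta r$ for all $y\in Z\cap B(x,r)$.

Thus $Z\times[0,1]^{m-1}\times\{0\}\subset\R^n$ is $\eps$-flat. It carries a nonzero measure $\nu_0$ with $\sup_{x,r}\nu_0(B(x,r))/r^s<\infty$, where $s=d+m-1$. Restrict $\nu_0$ to a ball on which half of this supremum is attained, rescale that ball to $B(0,1)$, and normalize.
\end{proof}

\begin{remark}\label{rem:everyalpha}
The logarithm in Theorem \ref{thm:log} is needed for every fixed $\alpha<1$. Let $s>m$, choose $\beta$ above with $6\beta<\sqrt{1-\alpha^2}$, and vary $\lambda$ so that the rectangles of generation $k$ have length $\ell_k$, where $\ell_0$ is small and $\ell_{k+1}=\ell_k^{s/m}$. Distribute the mass $\ell_0$ evenly. Each rectangle of generation $k$ then has mass between $2^{-k}\ell_k$ and $G^{-k}\ell_k$, where $G=G(\beta)>1$. Let $\mu$ be the product of this measure with Lebesgue measure on $[0,1]^{m-1}\times\{0\}$.

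For $x\in\spt\mu$ and $\tau\ell_{k+1}\le r<\tau\ell_k$, the ball $B(x,r)$ involves one rectangle of generation $k$ and $O(r/\ell_{k+1})$ of the next. So $\mu(B(x,r))\lesssim G^{-k}r^m\lesssim g_A(r)$ with $A=\log G/\log(s/m)>0$. In this ball, $\spt\mu$ lies within $\ell_{k+2}$ of a $3\beta$-Lipschitz graph over some $W\in G(n,m)$. Hence $X(x,r,W^\perp,\alpha)$ meets $\spt\mu$ only within $O(\ell_{k+2})$ of $x$, and has mass $\lesssim\ell_{k+2}^m\lesssim r^s$. For $h(r)=r^s$ we thus have $\Theta_h<\infty$, whereas $\uD_h=\infty$ by the lower mass bound.

This measure has local dimension $m$, and it is purely $m$-unrectifiable since $\mu(B(x,r))/r^m\to0$. So pure unrectifiability cannot replace the logarithmic condition. In particular, the dimension formula of \cite[Theorem 3.4]{FKS} (arXiv version) fails in dimension exactly $m$ when the plane is allowed to depend on the scale. The argument given there concerns a fixed plane.
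\end{remark}

For a gauge $h$ with $\liminf h(r)/r^n>0$, define
\[
\hh(r)=\inf_{0<\rho\le r}(r/\rho)^nh(\rho).
\]
Then $\hh\le h$, the function $\hh$ is a gauge, and $\hh(r)/r^n$ is nonincreasing. In particular, $\hh$ is continuous.

\begin{lemma}\label{lem:hat}
{\rm(1)} For every measure, $\uD_h\le\uD_{\hh}\le3^n\uD_h$ almost everywhere.

{\rm(2)} Suppose that $\hh$ does not satisfy \eqref{index}. Then $\hh(r)/r^n\to\infty$. Moreover, for all $t>m$ and $0<\delta<1$ there are arbitrarily small $r$ such that
\begin{equation}\label{stretch}
\hh(\rho)\ge(\rho/r)^t\hh(r)\qquad\text{for all }\delta r\le\rho\le r.
\end{equation}
\end{lemma}

\begin{proof}
(1) Let $F$ be the set of $x$ with $\mu(B(x,\rho))\le Mh(\rho)$ for all $\rho\le r_1$. If $\rho\le r\le r_1$, then $F\cap B(x,r)$ is covered by at most $(3r/\rho)^n$ balls of radius $\rho$ centred in $F$. So $\mu(F\cap B(x,r))\le3^nM\hh(r)$. Apply the density theorem, and let $M$ and $r_1$ run through the positive rationals.

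(2) If the monotone function $\hh(r)/r^n$ were bounded, \eqref{index} would hold with $s=n$. Suppose \eqref{stretch} fails for all small $r$. Given $\rho_0\le r$, let $\rho_1$ minimize $\hh(\rho)/\rho^t$ on $[\rho_0,r]$. Since \eqref{stretch} fails at $\rho_1$, we have $\delta\rho_1<\rho_0$. Hence $\hh(\rho_0)\le\hh(\rho_1)\le\delta^{-t}(\rho_0/r)^t\hh(r)$, which is \eqref{index}.
\end{proof}

If $\liminf h(r)/r^n=0$, the proof of (1) shows that $\uD_h=\infty$ almost everywhere for every measure. The next theorem therefore settles the case of finite upper density for all gauges.

\begin{theorem}\label{thm:hat}
Let $h$ be a gauge with $\liminf h(r)/r^n>0$.
\begin{enumerate}
\item If $\hh$ satisfies \eqref{index}, then for all $\alpha$ and $\eta$ there is $c>0$ such that, for every measure $\mu$, the estimate \eqref{main} holds at almost all $x$ with $\lD_{\hh}(\mu,x)<\infty$. In particular, it holds at almost all $x$ with $\uD_h(\mu,x)<\infty$.
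\item Otherwise there is a nonzero measure $\mu$ such that, at almost all $x$, we have $0<\uD_h(\mu,x)<\infty$ and
\[
\lim_{r\downarrow0}\ \inf_{V\in G(n,n-m)}\frac{\mu\bigl(X(x,r,V,\alpha)\bigr)}{h(r)}=0\qquad\text{for every }0<\alpha<1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $f$ be a $C$-profile for $h$. Choose $0<\delta<1$ with $C_0\delta^s\le\delta^m/(8C)$, and put $L=2C\delta^{-m}$. Suppose that $r$ is small and $f(r)\ge Dh(r)$ with $D\ge L$. By \eqref{profile} and \eqref{index},
\[
f(\delta r)\ge(2C)^{-1}\delta^mDh(r)\ge4D\hh(\delta r).
\]
Choose $r'\le\delta r$ with $h(r')\le2(r'/\delta r)^n\hh(\delta r)$. For $r'\le\rho\le\delta r$ we get
\[
f(\rho)\ge(\rho/\delta r)^nf(\delta r)\ge2D(\rho/r')^nh(r')\ge2D\hh(\rho).
\]
In particular $f(r')\ge2Dh(r')$. Also $f(\rho)\ge\delta^nD\hh(\rho)$ for $\delta r\le\rho\le r$. Iterating, we see that $\limsup f/h>L$ implies $f/\hh\to\infty$. Now use Theorem \ref{thm:main} with $g=\hh$ and $\psi=h$, and Lemma \ref{lem:hat}(1).

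(2) We use nearly flat measures in the ranges of scales given by \eqref{stretch}, and Lebesgue measure between them. The implied constants depend only on $n$ unless otherwise stated.

Let $\eps_i=2^{-i}$, and take $\nu_i$ and $s_i$ from Lemma \ref{lem:flat} with $\eps=\eps_i$. Fix $m<t_i<s_i$ and a power of two $\delta_i<\eps_i$ with $(\delta_i/\eps_i)^{s_i-t_i}\le\eps_i$. Define $\nu_i'$ by spreading the $\nu_i$-mass of each half-open dyadic cube of side $\delta_i$ uniformly over that cube. Its support lies in $B(0,2n)$ and within $n\delta_i$ of $\spt\nu_i$, and
\[
\nu_i'(B(x,r))\lesssim\varphi_i(r):=\min\{1,\ r^{s_i},\ \delta_i^{s_i-n}r^n\}.
\]

Let $\mu_0$ be Lebesgue measure on the unit cube. Suppose that $\mu_{i-1}$ is a finite sum of positive multiples of Lebesgue measure on non-overlapping cubes. Choose $r_i<\eps_i$ satisfying \eqref{stretch} with $t=t_i$ and $\delta=\delta_i$. If $r_i$ is small enough, we can divide each of these cubes into congruent subcubes with mass in $(2^{-n}\hh(r_i),\hh(r_i)]$. Since $\hh(r)/r^n\to\infty$, we can also ensure that all the subcubes have side at least $8nr_i$. Let $\QQ_i$ be the family of these subcubes. To define $\mu_i$, replace $\mu_{i-1}$ in each $Q\in\QQ_i$ by a copy of $\nu_i'$ which is dilated by $r_i$, translated to the centre of $Q$, and given the mass $\mu_{i-1}(Q)$. This copy is supported in the concentric cube $\frac12Q$.

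The measures $\mu_i$ converge weakly to a measure $\mu$. Its support lies in every $\spt\mu_i$, and $\mu(Q)=\mu_{i-1}(Q)$ for $Q\in\QQ_i$. By \eqref{stretch} and the monotonicity of $\hh(r)$ and $\hh(r)/r^n$,
\begin{equation}\label{compare}
\hh(r_i)\varphi_i(\rho/r_i)\le\begin{cases}\hh(\rho)&\text{for all }\rho,\\ \eps_i\hh(\rho)&\text{for }\rho\le\delta_ir_i/\eps_i.\end{cases}
\end{equation}

Fix $x\in\spt\mu$. Let $Q_i\in\QQ_i$ contain $x$ and let $\ell_i$ be its side, so that $\ell_{i+1}\le\delta_ir_i$. Let $\rho\ge\ell_{i+1}/4$. If $Q\in\QQ_{i+1}$ and $\frac12Q$ meets $B(x,\rho)$, then either $Q=Q_{i+1}$ or $x$ is not interior to $Q$. In both cases $Q$ has side at most $4\rho$, so $Q\subset B(x,5n\rho)$. Hence
\begin{equation}\label{ball}
\mu\bigl(Q_i\cap B(x,\rho)\bigr)\le\mu_i\bigl(Q_i\cap B(x,5n\rho)\bigr)\lesssim\hh(r_i)\varphi_i(\rho/r_i).
\end{equation}

Now let $\ell_{i+1}/4\le r<\ell_i/4$. Then $B(x,r)\subset Q_i$, so $\mu(B(x,r))\lesssim\hh(r)$ by \eqref{compare} and \eqref{ball}. On the other hand, $\mu(B(x,4nr_i))\ge\mu(Q_i)\gtrsim\hh(4nr_i)$. By Lemma \ref{lem:hat}(1), $0<\uD_h<\infty$ almost everywhere.

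If $r\le\delta_ir_i/\eps_i$, the whole ball $B(x,r)$ has mass $\lesssim\eps_i\hh(r)$. Otherwise put $\rho=\min\{r,4nr_i\}$, so that $\delta_ir_i\le\eps_i\rho$. The set $\spt\mu\cap B(x,r)$ lies in $B(x,\rho)$ and within $n\eps_i\rho$ of an $\eps_i$-flat set. So there is $W\in G(n,m)$ with $\dist(y-x,W)\le5n\eps_i\rho$ for all its points $y$. Every $y\in X(x,r,W^\perp,\alpha)$ satisfies $\dist(y-x,W)>\sqrt{1-\alpha^2}\,|y-x|$. This cone therefore meets $\spt\mu$ only in $B(x,\rho')$, where $\rho'=5n\eps_i\rho/\sqrt{1-\alpha^2}\ge\ell_{i+1}$. By \eqref{ball} and \eqref{compare}, with constants now depending also on $\alpha$,
\[
\mu\bigl(X(x,r,W^\perp,\alpha)\bigr)\lesssim\hh(r_i)(\eps_i\rho/r_i)^{s_i}\lesssim\eps_i\hh(r_i)\varphi_i(\rho/r_i)\le\eps_i\hh(r).
\]
Since $\hh\le h$ and $i\to\infty$ as $r\downarrow0$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor:regular}
A gauge $h$ with $h(r)/r^n$ nonincreasing is admissible if and only if it satisfies \eqref{index}. If it does not, then \eqref{main} fails for all $\alpha$, $\eta$, and $c>0$, even for a single measure with $0<\uD_h<\infty$ almost everywhere.
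\end{corollary}

\begin{proof}
Here $\hh=h$, so Theorem \ref{thm:hat} applies.
\end{proof}

The last example shows that \eqref{index} is not necessary in general. It also shows that measures of finite upper density and of finite lower density lead to different classes of gauges.

\begin{example}\label{ex:step}
Let $q>1$ and $r_j=2^{-q^j}$, and put $h(r)=r_j^n$ for $r_{j+1}<r\le r_j$. This gauge does not satisfy \eqref{index}. Since $\hh(r)=r^n$, the estimate \eqref{main} holds for measures of finite upper density, whatever $q$ is. We claim that $h$ is admissible if and only if $q<n/m$.

If $q\ge n/m$, then Lebesgue measure on an $m$-plane has $\lD_h<\infty$, $\uD_h=\infty$, and $\Theta_h=0$. So let $q<q'<n/m$, and let $f$ be a $C$-profile for $h$. The numbers $D_j=f(r_j)/r_j^n$ are eventually nondecreasing, with limit $\limsup f/h$. Suppose this limit exceeds $L$, where $L\ge2C$ is so large that $(D/2C)^{n/m}\ge D^{q'}$ for $D\ge L$. For large $j$, \eqref{profile} gives
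\[
f(\rho)\ge(2C)^{-1}(\rho/r_j)^mf(r_j)\qquad\text{for }r_j(2C/D_j)^{1/m}\le\rho\le r_j.
\]
If $r_{j+1}$ lies below this range, we use the monotonicity of $f(r)/r^n$ for the remaining scales. In either case,
\[
D_{j+1}\ge\min\bigl\{D_j^{q'},\ (2C)^{-1}D_j(r_j/r_{j+1})^{n-m}\bigr\}.
\]
The positive numbers $u_j=q^{-j}\log_2D_j$ therefore satisfy
\[
u_{j+1}\ge\min\Bigl\{\frac{q'}{q}u_j,\ \frac{u_j+(q-1)(n-m)}{q}-o(1)\Bigr\},
\]
and so $\liminf u_j\ge n-m$. On $(r_{j+1},r_j]$ we have $f/h\ge r_{j+1}^{\,n-u_{j+1}-n/q}$, which tends to infinity because $m<n/q$. By Corollary \ref{cor:equiv}, $h$ is admissible.
\end{example}

\section{Open problems}\label{sec:op}

Theorems \ref{thm:main} and \ref{thm:real} relate $C$ and $\alpha$ in different ways. Our equivalences are exact because they range over all apertures. For one fixed aperture two questions remain.

\begin{question}
Given $\alpha$, $\eta$, and $s$, what is the infimum of the exponents $A$ for which Theorem \ref{thm:log} holds with $h(r)=r^s$? It is positive by Remark \ref{rem:everyalpha}, and it tends to infinity as $\alpha\downarrow0$ by Corollary \ref{cor:sharp}. One can ask the same about $\Lambda$ in Theorem \ref{thm:crit}.
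\end{question}

\begin{question}
Is there a gauge for which \eqref{main} holds for all measures of finite lower density for some values of $\alpha$ and $\eta$, but not for others? By Corollary \ref{cor:regular}, this cannot happen if $h(r)/r^n$ is nonincreasing.
\end{question}

\end{document}
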